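\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\orb}{\mathcal O_X}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Inn}{Inn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the Litherland--Nelson theorem\\ on finite racks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Litherland and Nelson that a
finite rack $X$ with homogeneous orbits has the same rack, quandle and
degeneration Betti numbers as its set of orbits, and that $|X|^n$ kills
the torsion in dimension $n$. We show that $|X|^n$ times any $n$-cycle is
homologous to a combination of products of orbit sums, and we split the
rack complex of a quandle by counting ranks. We also extend the argument
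to all finite racks, with the order of the inner automorphism group in
place of $|X|$.
\end{abstract}

\section{Introduction}

Let us first fix the terminology, using the exponential notation of
\cite{FR}. A \textit{rack} is a non-empty set $X$ with an operation
$(x,y)\mapsto x^y$ such that
\begin{itemize}
\item[(i)] each map $x\mapsto x^y$ is a permutation of $X$; and
\item[(ii)] $(x^y)^z=(x^z)^{y^z}$ for all $x,y,z\in X$.
\end{itemize}
It is a \textit{quandle} if also $x^x=x$ for all $x$. The permutations in
(i) generate a group $\Inn(X)$ of automorphisms of $X$, whose orbits are
called the \textit{orbits} of $X$. They form a quandle $\orb$ under the
trivial operation $\omega^{\omega'}=\omega$, and the map
$\pi\colon X\to\orb$ taking an element to its orbit is a homomorphism.

For a finite subset $A$ of $X$, let $\hat A$ be the formal sum of its
elements. A finite rack \textit{has homogeneous orbits} if, for $x$ and
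$x'$ in the same orbit $\omega$, the number of solutions $y$ of $x^y=x'$
is a constant $N_\omega$. In other words,
\begin{equation}\label{eq:hom}
 \sum_{y\in X}x^y=N_\omega\,\hat\omega\qquad\text{for all }x\in\omega .
\end{equation}
Counting terms gives $|X|=N_\omega|\omega|$. Examples include the
dihedral racks, the finite Alexander racks, and finite groups under
conjugation \cite{LN}.

The rack complex $C^R_*(X)$ of Fenn, Rourke and Sanderson \cite{FRS} has
as its basis in dimension $n$ the words of length $n$ in the alphabet $X$.
Concatenation makes $C^R_*(X)$ a ring, and for a chain $a$ we write $a^y$
for the result of replacing every letter $x$ by $x^y$. The boundary map is
$\bd=\sum_{i=1}^n(-1)^i(\bd^0_i-\bd^1_i)$, where
\begin{align*}
 \bd^0_i(x_1\cdots x_n)&=x_1\cdots x_{i-1}\,x_{i+1}\cdots x_n,\\
 \bd^1_i(x_1\cdots x_n)&=(x_1\cdots x_{i-1})^{x_i}\,x_{i+1}\cdots x_n .
\end{align*}
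In particular $\bd x=0$ and $\bd(xy)=x-x^y$. If $a$ is a $p$-chain and
$w=y_1\cdots y_k$ is a word, then separating the first $p$ terms of the
boundary from the others gives
\begin{equation}\label{eq:prod}
 \bd(aw)=(\bd a)\,w+\sum_{i=1}^k(-1)^{p+i}
 \bigl(a\,\bd^0_iw-a^{y_i}\,\bd^1_iw\bigr).
\end{equation}

When $X$ is a quandle, the two-sided ideal generated by the words $xx$ is
a subcomplex $C^D_*(X)$, with quotient $C^Q_*(X)$; see \cite{CJKS}. The
\textit{rack}, \textit{degeneration} and \textit{quandle} homology groups
are denoted by $H^W_n(X)$ for $W=R$, $D$ and $Q$, and their ranks by
$\beta^W_n(X)$. The values $D$ and $Q$ are allowed only when $X$ is a
quandle. Since $\bd=0$ for a trivial operation, $H^W_n(\orb)$ is the free
abelian group $C^W_n(\orb)$. If there are $m$ orbits and $n\ge1$, its rank
is $m^n$ for $W=R$, $m(m-1)^{n-1}$ for $W=Q$, and the difference of these
for $W=D$. Here is the result to be proved, which is Theorem~1.1 of
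\cite{LN}.

\begin{theorem}[Litherland and Nelson]\label{thm:main}
If the finite rack $X$ has homogeneous orbits, then
$\beta^W_n(X)=\beta^W_n(\orb)$, and $|X|^n$ annihilates every torsion
element of $H^W_n(X)$.
\end{theorem}

\begin{remark}
The proof in \cite{LN} has three parts: a sequence of chain homotopies,
checked in eight lemmas; a splitting of $C^R_*(X)$ by a recursively
defined chain map; and the lower bounds for the Betti numbers from
\cite{CJKS}. Etingof and Gra\~na \cite{EG} found the Betti numbers of all
finite racks by induction on the dimension, without bounding the exponent
of the torsion. The shortest treatment of the case $W=R$ known to us, and
the closest to ours, is that of Niebrzydowski and Przytycki
(\cite{NP1}, Appendix~1; \cite{NP2}, \S3). They saw that the first
homotopy of \cite{LN} suffices for an induction, which they carry out with
projection and transfer maps between complexes with coefficients in
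$X$-sets. The cases $W=Q$ and $D$ then still need the splitting, which
Covez, Farinati, Lebed and Manchon \cite{CFLM} reproved using a
differential graded bialgebra and products of differences.

We borrow that homotopy, the idea of an induction, the products of
differences, and the orbit-sum cycles of \cite{CJKS}. The simplification
lies in what can be left out. We need no auxiliary complexes with
coefficients, no transfer, no bialgebra and no separate lower bound, and
we never have to construct a chain map. Every boundary is read off from
\eqref{eq:prod}, and none of the results just mentioned is assumed.
\end{remark}

We obtain the splitting in \S\ref{sec:split} and prove
Theorem~\ref{thm:main} in \S\ref{sec:main}. In \S\ref{sec:other}, which is
not needed for that proof, we drop the hypothesis on the orbits.

\section{Splitting the rack complex by counting}\label{sec:split}

Throughout this section $X$ is a quandle with $q$ elements. Let
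$I\subset C^R_1(X)$ be the subgroup spanned by the differences $y-z$ of
elements of $X$; it is free of rank $q-1$. Put $K_0(X)=C^R_0(X)$,
$K_1(X)=C^R_1(X)$, and $K_{n+1}(X)=K_n(X)\,I$ for $n\ge1$.

\begin{theorem}\label{thm:split}
The groups $K_n(X)$ form a subcomplex of $C^R_*(X)$ that maps
isomorphically onto $C^Q_*(X)$. Hence $C^R_*(X)=C^D_*(X)\oplus K_*(X)$.
\end{theorem}

\begin{proof}
Let $n\ge1$ and $a\in K_n(X)$. By \eqref{eq:prod},
\[
 \bd\bigl(a(y-z)\bigr)=(\bd a)(y-z)+(-1)^n(a^y-a^z).
\]
The chains $a^y$ and $a^z$ lie in $K_n(X)$, because $I^y=I^z=I$. So does
$(\bd a)(y-z)$, which is zero if $n=1$ and lies in $K_{n-1}(X)\,I$ by
induction otherwise. Thus $K_*(X)$ is a subcomplex.

Modulo the ideal $C^D_*(X)$ we have $x(y-x)\equiv xy$. Using this
repeatedly from left to right,
\[
 x_1(x_2-x_1)\cdots(x_n-x_{n-1})\equiv x_1x_2\cdots x_n ,
\]
so $K_n(X)$ maps onto $C^Q_n(X)$. But $K_n(X)$ is generated by
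$q(q-1)^{n-1}$ elements, and $C^Q_n(X)$ is free of that rank, since a
basis is given by the words in which adjacent letters differ. The
surjection is therefore an isomorphism. In dimension $0$ it is the
identity.
\end{proof}

\begin{remark}
The product in the last display is the splitting map of \cite{LN}, in the
closed form given in \cite{NP1}. The count spares us from checking that it
commutes with $\bd$. The complement used in \cite{CFLM} is the mirror
image of $K_*(X)$, and on the level of groups both are instances of the
classical normalization of a simplicial abelian group.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Now let $X$ be a finite rack with homogeneous orbits. Until the final
proof, all chains belong to $C^R_*(X)$. Each map $x\mapsto x^y$ permutes
every orbit, so it fixes $\hat\omega$ and $\hat X$. Taking $a=\hat\omega$
in \eqref{eq:prod}, we find that
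\begin{equation}\label{eq:orbit}
 \bd(\hat\omega\,c)=-\hat\omega\,\bd c\qquad\text{for every chain }c .
\end{equation}

\begin{lemma}\label{lem:step}
If $z$ is an $n$-cycle with $n\ge1$, then $|X|z$ is homologous to
$\sum_{\omega\in\orb}\hat\omega\,z_\omega$ for some $(n-1)$-cycles
$z_\omega$.
\end{lemma}

\begin{proof}
Define a linear map $h$ by $h(xw)=x\hat Xw$ for each letter $x$ and word
$w$, with $h=0$ in dimension $0$. Write out \eqref{eq:prod} for $a=x$ and
for $a=x\hat X$. Since $(x\hat X)^y=x^y\hat X$, the map $h$ carries the
sum over $i$ in the first formula to the negative of the sum in the
second. Together with \eqref{eq:hom}, this gives
\[
 (\bd h+h\bd)(xw)=\bd(x\hat X)\,w=|X|\,xw-N_\omega\,\hat\omega w
 \qquad\text{for }x\in\omega .
\]
Hence $|X|z-\bd hz=\sum_\omega\hat\omega\,z_\omega$ for some chains
$z_\omega$. The left side is a cycle, so
$\sum_\omega\hat\omega\,\bd z_\omega=0$ by \eqref{eq:orbit}. As the orbits
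are disjoint, comparing first letters shows that every $\bd z_\omega$ is
zero.
\end{proof}

\begin{prop}\label{prop:pi}
The kernel and cokernel of $\pi_*\colon H^R_n(X)\to H^R_n(\orb)$ are
annihilated by $|X|^n$.
\end{prop}

\begin{proof}
Let $S_n$ be the span of the products $\hat\omega_1\cdots\hat\omega_n$,
with $S_0=C^R_0(X)$. By \eqref{eq:orbit}, left multiplication by
$\hat\omega$ preserves cycles and boundaries. So $S_n$ consists of cycles,
and Lemma~\ref{lem:step} shows by induction on $n$ that, for every
$n$-cycle $z$, the cycle $|X|^nz$ is homologous to some $s\in S_n$.

Now $\pi$ sends $\hat\omega_1\cdots\hat\omega_n$ to the basis element
$\omega_1\cdots\omega_n$ of $H^R_n(\orb)$ multiplied by
$|\omega_1|\cdots|\omega_n|$, a divisor of $|X|^n$. This proves the claim
about the cokernel, and shows that $\pi$ is injective on $S_n$. If the
class of $z$ is in the kernel, then $\pi(s)=0$, so $s=0$ and $|X|^nz$ is a
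boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
When $X$ is a quandle, $\pi$ takes $C^D_*(X)$ into $C^D_*(\orb)$ and
$K_*(X)$ into $K_*(\orb)$. By Theorem~\ref{thm:split}, the map induced by
$\pi$ on $H^R_n$ is then the direct sum of those induced on $H^D_n$ and
$H^Q_n$. So for every admissible $W$, Proposition~\ref{prop:pi} shows that
$|X|^n$ annihilates the kernel and cokernel of
$\pi_*\colon H^W_n(X)\to H^W_n(\orb)$. The two groups therefore have the
same rank, and since the second is free, the torsion of the first lies in
the kernel.
\end{proof}

\section{Other finite racks}\label{sec:other}

Etingof and Gra\~na \cite{EG} showed that the Betti numbers are as above
for every finite rack, and that the primes occurring in the torsion divide
$|\Inn(X)|$. A change of homotopy recovers both facts and supplies an
exponent. For connected quandles a bound independent of $n$ is known: Saki
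and Faghihi \cite{SF} proved that $|\Inn(X)|$ itself annihilates the
torsion. Both of these papers average over $\Inn(X)$, as we do here.

\begin{theorem}\label{thm:all}
Let $X$ be any finite rack, and let $G=\Inn(X)$. Then
$\beta^W_n(X)=\beta^W_n(\orb)$, and $|G|^n$ annihilates every torsion
element of $H^W_n(X)$.
\end{theorem}

\begin{proof}
The group $G$ acts on chains letter by letter, commuting with $\bd$. Pick
an element $x_\omega$ in each orbit $\omega$. Since $\bd(xy)=x-x^y$, for
each $x\in\omega$ we may choose a $2$-chain $b(x)$ with
$\bd b(x)=x-x_\omega$. Put
\[
 k(x)=\sum_{g\in G}b\bigl(x^{g^{-1}}\bigr)^g .
\]
Reindexing the sum shows that $k(x)^y=k(x^y)$, and for $x\in\omega$ we have
\[
 \bd k(x)=\sum_{g\in G}(x-x_\omega^g)
 =|G|\,x-\frac{|G|}{|\omega|}\,\hat\omega .
\]
These are the two properties of $x\hat X$ used in Lemma~\ref{lem:step}.
Taking $h(xw)=k(x)\,w$ therefore proves that lemma with $|G|$ in place of
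$|X|$. Each $|\omega|$ divides $|G|$, so the rest of \S\ref{sec:main} goes
through with the same substitution.
\end{proof}

\end{document}
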